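\documentclass[11pt,twoside]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\def\eps{\varepsilon}
\def\o{\overline}
\def\om{\omega}
\def\cR{{\mathcal R}}
\def\cD{{\mathcal D}}
\def\cG{{\mathcal G}}
\def\cT{{\mathcal T}}
\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}
\def\cE{{\mathcal E}}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\arsinh}{arsinh}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\title[Chaotic representation and regenerative sets]{Chaotic representation for the Az\'ema martingales of regenerative sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract}:
{\small The second Az\'ema martingale has the chaotic representation property, and so has the normal martingale of a regenerative set whose L\'evy tail is log-convex near $0$. The property can fail for a tail equivalent to the Brownian one. When the excursions of a stable set of index $\alpha$ are spread over $n$ rays, it holds if and only if $n\leq 2^{1+2\alpha}$. For Walsh's Brownian motion, this means at most four rays.}

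\section{Introduction}

A martingale $M$ is called normal when $\langle M,M\rangle_t=t$. Its iterated integrals of different orders are then orthogonal (Meyer \cite{M}), and $M$ has the chaotic representation property (CRP) when they span $L^2(\sigma(M))$. Deciding which normal martingales have this property is an old problem, see \cite{E4}. After Brownian motion and the compensated Poisson process, the first examples were the Az\'ema martingales with parameter in $[-2,0]$, due to \'Emery \cite{E1}. They are bounded on compact time intervals, and each polynomial in their values lies in a finite sum of chaoses. Arguments of this algebraic kind were later developed in \cite{E5,AB,DE}. Other sufficient conditions are found in \cite{E2}, and \cite{E3} shows that the predictable representation property does not imply the CRP.

The best known of these examples, the first Az\'ema martingale \cite{A}, generates the filtration of the signs of a Brownian motion. If one forgets the signs and keeps only the zeros, one is led to the second Az\'ema martingale of Az\'ema and Yor \cite{AY}. It has the predictable representation property, and Az\'ema and Hamza \cite{AH} extended this property to the filtrations of regenerative sets. But it is not Markovian, and the polynomial method does not apply to it. We know of no published proof deciding whether it has the CRP. Enriquez \cite{En}, who builds analogues of both martingales from renewal processes, remarks without proof that it does not.

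We show that it does. More generally, we attach a normal martingale to a regenerative set, and prove the CRP whenever the tail of the L\'evy measure is log-convex near $0$ (Theorem 1). This covers the stable sets and the level sets of recurrent linear diffusions. We then send each excursion along one of $n$ rays of the plane, and find the exact threshold $n\leq 2^{1+2\alpha}$ for the stable set of index $\alpha$ (Theorem 2). In particular, the projection of Walsh's Brownian motion on the filtration of its rays has the CRP with three or four rays, and loses it with five. Finally, we construct a regenerative set whose L\'evy tail is equivalent to the Brownian one, and whose real martingale does not have the CRP (Theorem 3).

Our first step is a classical one. We iterate a predictable representation and study the remainder, as Veretennikov and Krylov \cite{VK} did for stochastic differential equations. The remainder is controlled by excessive quadratic forms, as in the theory of minimal quantum dynamical semigroups of Davies \cite{D} and of Chebotarev and Fagnola \cite{CF2}, who applied it to the Az\'ema semigroup in \cite{CF1}. The new device is an explicit family of forms, built on pairs of ages, for which excessivity reduces to the monotonicity of one function of one real variable (Proposition 3). All three theorems come from it.

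\section{The basic example: the second Az\'ema martingale}

Let $A_t$ be the time elapsed since the last zero of a Brownian motion $B$, and $\ell_t$ the local time at $0$. The projection of $|B_t|-\ell_t$ on the filtration of the zeros is $\sqrt{\pi A_t/2}-\ell_t$. Its normal multiple
$$M_t=\sqrt{2A_t}-\frac2{\sqrt\pi}\,\ell_t$$
is the second Az\'ema martingale. During an excursion it grows at speed $(2A_t)^{-1/2}$, and at rate $(2A_t)^{-1}$ it falls by $\sqrt{2A_t}$. Thus the speed is the square root of the rate, and the size of the jump is the inverse of the speed. This rule makes sense for other regenerative sets.

Let $\nu$ be a positive Borel function on $(0,\infty)$, with $\int\nu(x)dx=\infty$ and $\int(1\wedge x)\nu(x)dx<\infty$. Put
$$N(x)=\int_x^\infty\nu(y)dy,\qquad h=\frac\nu N,\qquad a=\sqrt h .$$
Throughout the paper, we assume that the hazard rate $h$ is bounded on $[\delta,\infty)$ for every $\delta>0$. Let $\cR$ be the closed range of the driftless subordinator with L\'evy density $\nu$, let $\ell$ be the inverse of this subordinator, and let $A_t=t-\sup(\cR\cap[0,t])$. The set $\cR$ is perfect and Lebesgue-null. We refer to \cite{B,Ma} for regenerative sets, and for the compensation formula
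\begin{equation}\label{comp}
E\sum_{(g,d)}Y_g\,\psi(g,d-g)=E\int_0^\infty Y_s\int_0^\infty\psi(s,x)\nu(x)dx\,d\ell_s ,
\end{equation}
where $Y\geq0$ is predictable, $\psi\geq0$, and the sum runs over the intervals contiguous to $\cR$.

Fix $n\geq1$, and give these intervals independent labels, uniformly distributed on the $n$-th roots of unity. We write $\av_\om$ for the average over these roots. Let $\om_t$ be the label of the interval containing $t$, and put $X_t=\om_tA_t$, with $X_t=0$ on $\cR$. Then $X$ is a right-continuous strong Markov process on the union $\Sigma$ of $n$ rays. Away from $0$, it moves outwards at unit speed and jumps to $0$ at rate $h(|X|)$. Let $(\cF_t)$ be its usual filtration, and
$$M^\delta_t=\int_0^t1_{A_s>\delta}\,\om_sa(A_s)ds-\sum_{s\leq t}1_{A_{s-}>\delta,\,A_s=0}\,\frac{\om_{s-}}{a(A_{s-})}.$$

\begin{prop}
As $\delta\to0$, $M^\delta$ converges in $L^2$, uniformly on compact time intervals, to a martingale $M$ with $\langle M,\o M\rangle_t=t$, which generates $(\cF_t)$.
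\end{prop}

Proof: Let $T_k$ be the successive times at which $A=\delta$, and $D_k$ the right ends of the corresponding intervals. The process counting the $D_k$ has intensity $h(A_s)1_{A_s>\delta}$. So $M^\delta$ is a martingale with bracket $\int_0^t1_{A_s>\delta}ds$, and for $\delta'<\delta$ the bracket of $M^{\delta'}-M^\delta$ is $\int_0^t1_{\delta'<A_s\leq\delta}ds$. Doob's inequality gives the convergence. The limit jumps exactly at the right ends of the contiguous intervals, and has derivative $\om_ta(A_t)$ off $\cR$. Hence it determines $X$. \qed

For the Brownian zeros, $h(x)=1/(2x)$ and
$$M_t^\delta=\om_t\sqrt{2A_t}\,1_{A_t>\delta}-\sqrt{2\delta}\sum_{T_k\leq t}\om_{T_k}.$$
If $n=1$, L\'evy's approximation of the local time shows that $M$ is the second Az\'ema martingale. If $n\geq2$, the last term has variance $O(\sqrt\delta)$, so that $M_t=\om_t\sqrt{2A_t}$. This is the first Az\'ema martingale when $n=2$. In general it is, up to a constant factor, the projection of Walsh's Brownian motion \cite{BPY} on the filtration of its rays.

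We work with complex-valued random variables. For $n\geq3$, $M$ is a complex normal martingale (see \cite{ADP}), and its chaoses are formed from the iterated integrals of $dM$ alone. We denote by $\cC_k$ the sum of the chaoses of order less than $k$, with $\cC_0=\{0\}$, and by $\cC$ the closure of $\bigcup_k\cC_k$. The CRP is the equality $\cC=L^2(\cF_\infty)$.

\section{A criterion}

Let $\mu$ be the measure on $\Sigma$ defined by $\int fd\mu=\int_0^\infty N(x)\av_\om f(\om x)dx$. It is the occupation measure of an excursion, so it is invariant for $X$. The semigroup $P_t$ of $X$ is therefore a strongly continuous contraction semigroup on $H=L^2(\mu)$. Decomposing at the first return to $0$, and using (\ref{comp}), we get
\begin{equation}\label{semi}
N(x)P_tf(\om x)=N(x+t)f(\om(x+t))+\int_0^t\nu(x+s)P_{t-s}f(0)ds,
\end{equation}
\begin{equation}\label{res}
\int_0^\infty e^{-t}P_tf(0)dt=\frac1\kappa\int e^{-|z|}f(z)\mu(dz),\qquad\kappa=\int_0^\infty e^{-x}N(x)dx .
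\end{equation}

Let $\cD$ be the set of functions $f=\int_0^\infty e^{-t}P_tg\,dt$, with $g\in H$ bounded. It is dense in $H$ and stable under $P_t$, and the generator acts on it by $Lf=f-g$. For $f\in\cD$ we put
$$f_0=f(0),\qquad F(\om x)=N(x)(f(\om x)-f_0),\qquad Df(\om x)=\o\om\,a(x)(f(\om x)-f_0),$$
and $Df(0)=0$. By (\ref{semi}), $F(\om x)=\int_x^\infty e^{x-y}N(y)(g(\om y)-f_0)dy$. So $F$ is bounded, it is absolutely continuous along each ray, and, using (\ref{res}),
\begin{equation}\label{dom}
F'=N\,Lf,\qquad\av_\om F(\om\,0+)=0 .
\end{equation}
Since $f$ and $F$ are bounded, $Df\in H$. We shall constantly use the functions
$$j(u)=e^{-u}N(u)\av_\om|f(\om u)-f_0|^2,\qquad G(u)=e^{-u}\av_\om\re\big(\o{f_0}F(\om u)\big),$$
$$q(u)=j(u)+2G(u)=e^{-u}N(u)\av_\om\big(|f(\om u)|^2-|f_0|^2\big).$$
They vanish at $0$, they are $O(e^{-u})$ at infinity, and their derivatives are integrable against $e^{u/2}du$. Indeed, (\ref{dom}) gives, along each ray,
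\begin{equation}\label{carre}
\big(N(|f|^2-|f_0|^2)\big)'=N\big(2\re(\o f\,Lf)+|Df|^2\big).
\end{equation}

By a {\it form} we mean a bounded Hermitian form on $H$. We write $Q(f)=Q(f,f)$ and $I(f)=\|f\|^2$. For $f\in\cD$, we put
$$\cG Q(f)=Q(f)-2\re Q(Lf,f)-Q(Df).$$
Integrating (\ref{carre}) gives $\cG I=I$. Call a function $\theta$ {\it moderate} if $e^{-u/2}\theta(u)$ is bounded on $(0,\infty)$, and associate with it the form $Q^\theta(f)=\int e^{-|z|}\theta(|z|)|f|^2d\mu$. Again by (\ref{carre}),
\begin{equation}\label{mult}
\cG Q^\theta(f)=|f_0|^2\int_0^\infty e^{-u}\theta N\,du-\int_0^\infty\theta q'du .
\end{equation}
In particular $\cG Q^1(f)=\kappa|f_0|^2$.

Next, put $\cT Q(f)=\int_0^\infty e^{-t}Q(DP_tf)dt$. Differentiating $e^{-t}Q(P_tf)$, we find
\begin{equation}\label{dyn}
Q(f)=\cT Q(f)+\int_0^\infty e^{-t}\cG Q(P_tf)dt,\qquad f\in\cD .
\end{equation}
Taking $Q=I$, we see that $f\mapsto(DP_tf)_{t>0}$ extends to a contraction from $H$ to $L^2(e^{-t}dt;H)$. Thus $\cT$ is an order-preserving map on forms, and $\cT I\leq I$. The sequence $\cT^kI$ decreases to a form $Z\geq0$, which satisfies $\cT Z=Z$.

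We say that $Q$ has {\it boundary value} $c$ if the norm of $Q-cI$, restricted to the functions supported in $\{|z|\leq\delta\}$, tends to $0$ with $\delta$.

\begin{lem}
(i) If $Q$ has boundary value $c$, then $\cT^kQ(f)\to cZ(f)$ for all $f\in H$.

(ii) If $\cG Q\geq0$ on $\cD$, then $Q\geq\cT^kQ$ for all $k$. In this case, $Q\geq cZ$ if $Q$ has boundary value $c$, and $Q\geq0$ if $Z=0$.
\end{lem}

Proof: For (i), we may suppose $c=0$. Given $\eta>0$, there are $\delta$ and $C$ such that $|Q(g)|\leq\eta\|g\|^2+C\|g1_{|z|>\delta}\|^2$ for all $g\in H$. For $f\in\cD$ and any $\delta'>0$,
$$\|1_{|z|>\delta}Df\|^2\leq C_\delta\big(\|f\|^2+|f_0|^2\big),\qquad N(\delta')|f_0|^2\leq2\|Df\|^2+C_{\delta'}\|f\|^2 .$$
Since $N(0+)=\infty$, we deduce $|Q(Df)|\leq2\eta\|Df\|^2+C'\|f\|^2$. By (\ref{dyn}) for $I$, this gives $\pm\cT Q\leq2\eta\,\cT I+C'(I-\cT I)$. Applying $\cT^k$, we get $\limsup|\cT^kQ(f)|\leq2\eta Z(f)$, which proves (i).

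For (ii), the inequality $Q\geq\cT Q$ holds on $\cD$ by (\ref{dyn}), hence on $H$, and we iterate it. The last assertions follow from (i), and from $\cT^kQ\geq-\|Q\|\,\cT^kI$. \qed

\begin{prop}
The martingale $M$ has the CRP if and only if $Z=0$.
\end{prop}

Proof: Let $f\in\cD$, and let $Y$ be the c\`adl\`ag version of $E[f(X_t)|\cF_s]$, $s\leq t$. By the strong Markov property, $Y_s=P_{t-s}f(X_s)$ on each $[T_k,D_k]\cap[0,t]$. By (\ref{semi}), $Y$ has derivative $h(A_s)(Y_s-P_{t-s}f(0))$ before $D_k$, and it jumps to $P_{t-D_k}f(0)$ at $D_k$. This means that $dY_s=DP_{t-s}f(X_{s-})dM_s$ on $\{A_{s-}>\delta\}$. Letting $\delta\to0$, we obtain
\begin{equation}\label{prp}
f(X_t)=E f(X_t)+\int_0^tDP_{t-s}f(X_{s-})dM_s+\rho_t,
\end{equation}
where $\rho_t=\int_0^t1_{A_{s-}=0}\,dY_s$ is orthogonal to the other two terms. Take second moments and integrate against $\kappa e^{-t}dt$. By (\ref{res}),
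$$Q^1(f)=\kappa\int_0^\infty e^{-t}|P_tf(0)|^2dt+\cT Q^1(f)+\kappa\int_0^\infty e^{-t}E|\rho_t|^2dt .$$
A comparison with (\ref{dyn}) shows that $\rho_t=0$ for almost every $t$. By density and (\ref{res}), formula (\ref{prp}) holds with $\rho_t=0$ for every $f\in H$ and almost every $t$.

Let $d_k(f,t)$ and $d(f,t)$ be the squared distances from $f(X_t)$ to $\cC_k$ and to $\cC$. To project a stochastic integral on $\cC_{k+1}$, one projects its integrand on $\cC_k$. Therefore
$$d_{k+1}(f,t)=\int_0^td_k(DP_{t-s}f,s)ds,$$
and by induction $\kappa\int_0^\infty e^{-t}d_k(f,t)dt=\cT^kQ^1(f)$. Since $Q^1$ has boundary value $1$, Lemma 1 yields
\begin{equation}\label{defect}
\kappa\int_0^\infty e^{-t}d(f,t)dt=Z(f).
\end{equation}
So the CRP implies $Z=0$.

Conversely, suppose $Z=0$. Apply (\ref{defect}) to a countable dense family of continuous functions with compact support in $\Sigma\setminus\{0\}$. Since $P(X_t=0)=0$ for almost every $t$, almost every $t$ is {\it good}, in the sense that $L^2(\sigma(X_t))\subset\cC$. We show by induction that $L^2(\sigma(X_{t_1},\dots,X_{t_k}))\subset\cC$ for good times $t_1<\dots<t_k$.

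Put $s=t_{k-1}$, and let $(\xi_i)$ be an orthonormal basis of the space spanned by the constants and the iterated integrals of $dM$ over $(s,\infty)$. The $\xi_i$ are also orthonormal conditionally on $\cF_s$, and $\cC$ consists of the $L^2$-convergent sums $\sum U_i\xi_i$ with $U_i\in\cC\cap L^2(\cF_s)$. For $f(X_{t_k})$, with $f$ bounded, the coefficients are $U_i=E[f(X_{t_k})\o{\xi_i}\,|\,\cF_s]$, and these are functions of $X_s$ by the Markov property. If $U$ is a bounded function of $X_{t_1},\dots,X_{t_{k-1}}$, the induction hypothesis gives $UU_i\in\cC$. Hence $Uf(X_{t_k})\in\cC$, which completes the induction. Finally, the variables $X_t$ at good times generate $\cF_\infty$, by right-continuity. \qed

\begin{cor}
For fixed $n$, the validity of the CRP depends only on the restriction of $h$ to an arbitrarily small interval $(0,t_0]$.
\end{cor}

Proof: This restriction determines the law of $(X,M)$ on $[0,t_0]$. So it suffices to deduce the CRP from the vanishing of $d(f,t)$ for $t\leq t_0$. Replace $e^{-t}$ by $e^{-\lambda t}$, with $\lambda>1$, in all that precedes. We get a map $\cT_\lambda$ and a form $Z_\lambda$ such that
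$$Z_\lambda(f)=\lambda\Big(\int_0^\infty e^{-\lambda x}N(x)dx\Big)\int_0^\infty e^{-\lambda t}d(f,t)dt\leq\lambda e^{-(\lambda-1)t_0}Z(f).$$
Thus $\|Z_\lambda\|<1$ for large $\lambda$. But $Z_\lambda=\cT_\lambda^kZ_\lambda\leq\|Z_\lambda\|\cT_\lambda^kI$ implies $Z_\lambda\leq\|Z_\lambda\|Z_\lambda$. Hence $Z_\lambda=0$, and then $Z=0$ by (\ref{defect}). \qed

\section{An identity for pairs of ages}

We now look for forms on which $\cG$ can be computed. Since $N(x)\leq C/x$ near $0$, an integration by parts gives $\int_0^1\sqrt x\,h(x)dx<\infty$. So $a$ is integrable near $0$, by the Cauchy--Schwarz inequality, and we can define, for $\eps>0$,
$$S(\eps,u)=\int_0^ua(v)a(v+\eps)dv,\qquad m(\eps,u)=\av_\om e^{\om S(\eps,u)} .$$
The function $m$ is real, and $1\leq m\leq e^S$. With a positive measure $\gamma$ on $(0,\infty)$, we associate $\theta=\theta_1+\theta_2$, where
$$\theta_1(u)=\int\gamma(d\eps)e^{-\eps}N(u+\eps)m(\eps,u),\qquad\theta_2(u)=\int_{\eps<u}\gamma(d\eps)N(u-\eps)m(\eps,u-\eps).$$
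Let $\theta^*$ be defined like $\theta$, with $e^S$ in place of $m$. Writing $z=\om u$ and $z'=\om'(u+\eps)$, we put
\begin{multline*}
V_\gamma(f)=\re\int\gamma(d\eps)\int_0^\infty du\,e^{-u-\eps}N(u)N(u+\eps)\\
\times\av_{\om,\om'}\Big[e^{\o\om\om'S(\eps,u)}\big(|f(z)|^2+|f(z')|^2-2f(z)\o{f(z')}\big)\Big].
\end{multline*}
When $n=1$, the bracket is $m(\eps,u)|f(u+\eps)-f(u)|^2$, so that $V_\gamma\geq0$.

\begin{prop}
Suppose that $\theta^*$ is moderate (up to a Lebesgue-null set). Then $V_\gamma$ is a form and, for $f\in\cD$,
$$\cG V_\gamma(f)=-\int_0^\infty\theta(u)j'(u)du .$$
In particular, $\cG V_\gamma(f)=\int j\,d\theta$ if $\theta$ is monotone, or locally absolutely continuous with $\int j\,|d\theta|<\infty$.
\end{prop}

Proof: We have $V_\gamma=Q^\theta-2\re B$, where $B=\int\gamma(d\eps)B_\eps$ and
$$B_\eps(f,g)=\int_0^\infty e^{-u-\eps}N(u)N(u+\eps)\av_{\om,\om'}\big[e^{\o\om\om'S(\eps,u)}f(z)\o{g(z')}\big]du .$$
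The inequality $2|xy|\leq|x|^2+|y|^2$ shows that these integrals converge absolutely, and that $2|B(f,f)|\leq Q^{\theta^*}(f)$. So $V_\gamma$ is a form.

Fix $f\in\cD$ and $\eps,\om,\om'$. As functions of $u$, write $k=e^{\o\om\om'S}$, $N_\eps=N(u+\eps)$, $F_1=F(z)$ and $F_2=\o{F(z')}$. The definition of $k$ is designed to give
$$k\,NN_\eps\,Df(z)\o{Df(z')}=k'F_1F_2 .$$
Together with (\ref{dom}), this shows that the integrand of
$$B_\eps(Lf,f)+B_\eps(f,Lf)+B_\eps(Df,Df)-B_\eps(f,f),$$
before averaging over the labels, is
$$e^{-u-\eps}\big[kF_1'(F_2+\o{f_0}N_\eps)+k(F_1+f_0N)F_2'+k'F_1F_2-k(F_1+f_0N)(F_2+\o{f_0}N_\eps)\big].$$
This is equal to
$$\big(e^{-u-\eps}kF_1F_2\big)'+\o{f_0}N_\eps k\big(e^{-u-\eps}F_1\big)'+f_0Nk\big(e^{-u-\eps}F_2\big)'-|f_0|^2e^{-u-\eps}NN_\eps k .$$

For $u\geq1$, the inequality $2a(v)a(v+\eps)\leq h(v)+h(v+\eps)$ shows that $e^SNN_\eps$ is bounded, hence so is $kF_1F_2$. The first term therefore integrates to $-e^{-\eps}F_1(0+)F_2(0)$, whose average over $\om$ is zero by (\ref{dom}). In the second term we average first over $\om'$, and in the third over $\om$. In both cases $k$ is replaced by the real function $m$. Taking real parts and integrating against $\gamma$, we obtain
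$$-\cG(2\re B)(f)=2\int_0^\infty\theta G'du-|f_0|^2\int_0^\infty e^{-u}\theta N\,du .$$
It remains to add (\ref{mult}) and to recall that $q=j+2G$. \qed

The next lemma will absorb the error terms.

\begin{lem}
Let $w\geq0$ satisfy $\int_0^\infty e^{-u/2}(1+N)w\,du<\infty$. There is a form $K$, with boundary value $c=4\kappa^{-1}\int_0^\infty e^{-u}Nw\,du$, such that $\cG K(f)\geq\int_0^\infty wj\,du$ on $\cD$.
\end{lem}

Proof: Take $K=Q^\theta$ with $\theta(u)=c+2\int_0^uw$. By (\ref{mult}),
$$\cG K(f)\geq c\kappa|f_0|^2+2\int_0^\infty wq\,du=2\int_0^\infty we^{-u}N\av_\om\big(|f(\om u)|^2+|f_0|^2\big)du ,$$
and the right-hand side is at least $\int wj\,du$. \qed

\section{The chaotic representation property}

In this section $n=1$, so that $M$ is a real martingale generating the filtration of $\cR$.

\begin{theo}
If $h$ is nonincreasing in a neighbourhood of $0$, then $M$ has the chaotic representation property. In particular, the second Az\'ema martingale has this property.
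\end{theo}

Proof: By Corollary 1, we may suppose that $h$ is nonincreasing on $(0,\infty)$. We shall bound $Z$ by forms which tend to $0$ on a dense set.

For $r\geq2$, put $\kappa_r=\int e^{-rx}N\,dx$ and $\hat f=\kappa_r^{-1}\int e^{-rx}Nf\,dx$, and consider
$$W_r(f)=\int_0^\infty e^{-rx}N|f-\hat f|^2dx=\int_0^\infty e^{-rx}N|f|^2dx-\kappa_r|\hat f|^2 .$$
This form is nonnegative and has boundary value $1$. By (\ref{dom}) and (\ref{carre}), for $f\in\cD$,
\begin{align*}
2\re W_r(Lf,f)+W_r(Df)&\leq r\int_0^\infty e^{-rx}N(|f|^2-|f_0|^2)dx-2r\re\Big(\o{\hat f}\int_0^\infty e^{-rx}F\,dx\Big)\\
&=r\int_0^\infty e^{-rx}N|f-f_0|^2dx-2r\kappa_r|\hat f-f_0|^2 .
\end{align*}
Consequently,
\begin{equation}\label{W}
\cG W_r(f)\geq-\int_0^\infty re^{-(r-1)u}j(u)du .
\end{equation}
We want to cancel the right-hand side by a small form $V_\gamma$. The following lemma provides the measure.

\begin{lem}
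There are measures $\gamma_\delta$ on $[\delta,\infty)$, depending measurably on $\delta>0$, such that, for almost every $t>\delta$:

(i) $p^\delta_t(d\eps)=1_{\eps<t}\,N(t-\eps)m(\eps,t-\eps)\gamma_\delta(d\eps)$ is a probability measure;

(ii) $p_t^\delta((\eta,\infty))\leq\int_0^\delta N\big/\int_0^\eta N$ for all $\eta>\delta$.
\end{lem}

Proof: Let $\cE$ be the Dol\'eans exponential of $\int a(\delta+s)dM_s$. The integrand is deterministic and bounded, so $\cE$ is a square-integrable martingale. At a jump time $s$ of $M$, it is multiplied by $1-a(\delta+s)/a(A_{s-})$, which is nonnegative because $A_{s-}\leq s$. Hence $\cE\geq0$. Define
$$\int\psi\,d\gamma_\delta=E\int_0^\infty\psi(\delta+s)\cE_{s-}\,d\ell_s .$$
If $\psi$ is continuous and supported in $[0,T]$, this equals $E[\cE_T\int\psi(\delta+s)d\ell_s]$, which is continuous in $\delta$. This gives the measurability.

On a contiguous interval $(g,d)$, we have $\cE_t=\cE_{g-}\,m(\delta+g,t-g)$. So, whenever $P(t\in\cR)=0$, formula (\ref{comp}) gives
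$$1=E\,\cE_t=E\int_0^t\cE_{s-}\,m(\delta+s,t-s)N(t-s)d\ell_s .$$
This is (i), at time $\delta+t$.

For (ii), we may suppose $\eta<t$. If $\eps<u<t$, then
$$\frac{m(\eps,t-\eps)}{m(\eps,u-\eps)}=\exp\int_u^ta(s-\eps)a(s)ds\geq\frac{N(u)}{N(t)}\geq\frac{N(u)}{N(t-\eps)} .$$
Inserting this in (i) at time $u$, we get $N(u)\leq\int_{\eps<u}N(u-\eps)p_t^\delta(d\eps)$ for almost every $u\in(\delta,t)$. An integration over $u\in(\delta,\eta)$ gives $\int_\delta^\eta N\leq p_t^\delta([\delta,\eta])\int_0^\eta N$. \qed

\medskip
{\it End of the proof of Theorem 1:} Take $\gamma=\int_0^\infty re^{-(r-1)\delta}\gamma_\delta\,d\delta$. By Lemma 3 (i),
$$\theta_2(u)=\int_0^ure^{-(r-1)\delta}d\delta\leq2\quad\hbox{for almost every }u.$$
The function $u\mapsto N(u+\eps)m(\eps,u)$ has logarithmic derivative $a(u+\eps)(a(u)-a(u+\eps))\geq0$. So $\theta_1$ is nondecreasing. For the same reason, if $t>u+\eps$,
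$$N(u+\eps)m(\eps,u)\leq N(t)m(\eps,t-\eps)\leq N(t-\eps)m(\eps,t-\eps).$$
Using Lemma 3 (i) and letting $t\to\infty$, we deduce $\theta_1\leq2$.

Proposition 3 thus applies, and with (\ref{W}) it gives $\cG(V_\gamma+W_r)\geq0$. Since $V_\gamma\geq0$, Lemma 1 yields $V_\gamma+W_r\geq\cT^kW_r$ for all $k$, and then
$$Z\leq V_\gamma+W_r .$$

Let $f$ be continuous with compact support in $(0,\infty)$. Then $W_r(f)\leq\kappa_r\|f\|_\infty^2$, which tends to $0$ as $r\to\infty$. Moreover $V_\gamma(f)=\int_0^\infty re^{-(r-1)\delta}v(\delta)d\delta$, where
$$v(\delta)=\int_\delta^\infty e^{-t}N(t)\int|f(t)-f(t-\eps)|^2p_t^\delta(d\eps)\,dt .$$
The function $v$ is bounded, and $v(0+)=0$ by Lemma 3 (ii) and the uniform continuity of $f$. Hence $V_\gamma(f)\to0$ as well. So $Z$ vanishes on a dense set, and we conclude by Proposition 2. \qed

\medskip
{\it Remark:} The hypothesis says that $\log N$ is convex near $0$. It holds whenever $\nu$ is completely monotone. This is the case for the stable and gamma subordinators, and for the inverse local time of any recurrent regular linear diffusion at a non-sticky point \cite{K,KW}. The filtration of such a level set is therefore always generated by a normal martingale with the CRP.

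\section{An extension to several rays}

With several rays, the outcome depends on their number.

\begin{theo}
Let $N(x)=x^{-\alpha}$, with $0<\alpha<1$. Then $M$ has the chaotic representation property if and only if $n\leq2^{1+2\alpha}$. In particular, for the Brownian zeros and $n\geq2$, the martingale $\om_t\sqrt{2A_t}$ has this property if and only if $n\leq4$.
\end{theo}

Proof: The case $n=1$ is contained in Theorem 1, so we suppose $n\geq2$. Here $h(x)=\alpha/x$. With $x=u/\eps$,
$$S(\eps,u)=2\alpha\arsinh\sqrt x,\qquad e^S=\big(\sqrt x+\sqrt{1+x}\big)^{2\alpha}\leq4^\alpha(1+x)^\alpha .$$
We write $m(x)$ for $m(\eps,u)$, and put $\Phi(x)=(1+x)^{-\alpha}m(x)$.

Since $m=\sum_kS^{nk}/(nk)!$ and $n\geq2$, the derivative $\Phi'$ is bounded near $0$. At infinity, $(1+x)^{-\alpha}e^S$ tends to $4^\alpha$ and has derivative $O(x^{-2})$. For $\om\neq1$, the function $(1+x)^{-\alpha}e^{\om S}$ is $O(x^{-\alpha(1-\re\om)})$, and its derivative is smaller by a factor $O(1/x)$. Hence, with $\beta=1\wedge\alpha(1-\cos\frac{2\pi}n)$,
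\begin{equation}\label{Phi}
\Phi(0)=1,\qquad\Phi(\infty)=\frac{4^\alpha}n,\qquad|\Phi'(x)|\leq C(1+x)^{-1-\beta}.
\end{equation}
In this proof, $C$ never depends on $s$, and it is locally bounded in $\alpha\in(0,1)$.

For $0<s\leq1/4$, take $\gamma(d\eps)=\eps^{\alpha+s-1}d\eps$, and write $V_s$ for $V_\gamma$. We have
$$\theta_1(u)=\int_0^\infty e^{-\eps}\eps^{s-1}\Phi(u/\eps)d\eps,\qquad\theta_2(u)=u^s\int_0^\infty(1+x)^{-1-s}x^{-\alpha}m(x)dx ,$$
and likewise $\theta^*(u)\leq4^\alpha\Gamma(s)+C_su^s$. So Proposition 3 applies. We need three facts about $V_s$.

\smallskip
$\bullet$ {\it The form $V_s$ has boundary value $\Gamma(s)$.} Indeed, $\theta(0+)=\Gamma(s)$. If $f$ is supported in $\{|z|\leq\delta\}$, only the values $\eps\leq\delta$ contribute to $B(f,f)$, so that $2|B(f,f)|\leq(4^\alpha\delta^s/s+C_s\delta^s)\|f\|^2$.

\smallskip
$\bullet$ {\it If $f$ is Lipschitz with compact support in $\Sigma\setminus\{0\}$, then $\sup_s|V_s(f)|<\infty$.} Let $2\eps_0\leq2$ be at most the distance from $0$ to the support. The contribution of $\eps\geq\eps_0$ is bounded, because $\eps^\alpha N(u+\eps)e^S\leq4^\alpha$. For $\eps<\eps_0$, only the $u$ in a compact subset of $(0,\infty)$ contribute, and there $S=\alpha\log(1/\eps)+O(1)$. The terms with $\om=\om'$ then contribute $O(\eps)d\eps$, and the others $O(\eps^{\beta-1})d\eps$.

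\smallskip
$\bullet$ {\it We have $|\theta'(u)-\Lambda(\alpha,s)u^{s-1}|\leq w(u):=C(1+\log_+\frac1u)$, where}
$$\Lambda(\alpha,s)=\int_0^\infty x^{-s}\Phi'(x)dx+s\int_0^\infty(1+x)^{-1-s}x^{-\alpha}m(x)dx .$$
Indeed, $\theta_1'(u)=u^{s-1}\int_0^\infty e^{-u/x}x^{-s}\Phi'(x)dx$. So the difference is at most
$$u^{s-1}\int_0^\infty\Big(1\wedge\frac ux\Big)x^{-s}|\Phi'(x)|dx .$$
By (\ref{Phi}), this is at most $C$ for $u\geq1$, and at most $C+Cu^s\int_u^1x^{-1-s}dx\leq C+C\log\frac1u$ for $u\leq1$.

\smallskip
Let $K$ be the form given by Lemma 2 for this $w$, and $c$ its boundary value. Neither depends on $s$, and $c$ is locally bounded in $\alpha$. Proposition 3 and Lemma 1 now give two implications.

(a) {\it If $\Lambda(\alpha,s)\geq0$ for arbitrarily small $s$, then $Z=0$.} For these $s$, $\cG(V_s+K)\geq0$, hence $\Gamma(s)Z\leq V_s+K$. We let $s\to0$ and use the second fact.

(b) {\it If $\Lambda(\alpha,s)\leq0$ for some $s$ with $\Gamma(s)>c$, then $Z\neq0$.} Indeed $\cG(K-V_s)\geq0$, while $K-V_s$ has a negative boundary value and so is not nonnegative.

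As $s\to0$, the first integral in $\Lambda$ tends to $\Phi(\infty)-\Phi(0)$. The probability measure $s(1+x)^{-1-s}dx$ escapes to infinity, so the second term tends to $\Phi(\infty)$. Therefore
$$\lim_{s\to0}\Lambda(\alpha,s)=\frac{2^{1+2\alpha}}n-1 .$$
By (a), (b) and Proposition 2, this proves the theorem when $n\neq2^{1+2\alpha}$.

Suppose finally that $n=2^{1+2\alpha_0}$. For $\alpha$ slightly larger than $\alpha_0$, we have just seen that $Z=0$. Since $c$ is locally bounded in $\alpha$, (b) provides $s_0>0$ such that $\Lambda(\alpha,s)>0$ for all these $\alpha$ and all $s\leq s_0$. Now $\Lambda(\alpha,s)$ is continuous in $\alpha$, so $\Lambda(\alpha_0,s)\geq0$ for $s\leq s_0$, and (a) applies at $\alpha_0$. \qed

\medskip
{\it Remark:} For $\alpha=1/2$ and $n=2$, we recover \'Emery's theorem on the first Az\'ema martingale. For $n\geq5$, the martingale $\om_t\sqrt{2A_t}$ is still Markovian, self-similar and bounded on compact time intervals. The threshold is not that of Tsirelson's theorem \cite{T}, by which the filtration of Walsh's Brownian motion ceases to be Brownian from three rays on.

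\section{Construction of a counterexample}

We return to $n=1$, and show that the monotonicity in Theorem 1 cannot be replaced by a condition on the order of magnitude of the tail.

\begin{theo}
There is a regenerative set of the class considered in Section 2, with $N(x)\sim x^{-1/2}$ as $x\to0$, whose real normal martingale $M$ does not have the chaotic representation property.
\end{theo}

Proof: We concentrate the hazard rate on narrow spikes, so that $a$ hardly overlaps its translates. Put $h(x)=1/(2x)$ for $x>1$. We define $h$ on $J_k=(2^{-k-1},2^{-k}]$ by induction on $k\geq0$. Cut $J_k$ into $k+1$ equal intervals. On each of them, take for $h$ a positive step function having the same integral as $1/(2x)$. By putting most of the mass on a very short subinterval, we can ensure that
$$\Big(1+\sup_{x>2^{-k}}a(x)\Big)\int_{J_k}a\leq2^{-24k}.$$
Let $N(x)=\exp\int_x^1h$ and $\nu=hN$. Then $N(x)=x^{-1/2}$ at all the subdivision points and for $x\geq1$. So $N(x)\sim x^{-1/2}$ at $0$, and $\sqrt xN(x)$ stays between two positive constants.

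We first estimate the overlaps $S_k(\eps)=\int_{J_k}a(v)a(v+\eps)dv$. The integral of $h$ over each dyadic block is $\frac12\log2$, and $J_k+\eps$ meets at most two blocks. From the Cauchy--Schwarz inequality and the construction, we get
$$S_k\leq\log2,\qquad S_k(\eps)\leq2^{-24k}\ \hbox{ for }\eps>2^{-k},\qquad\int_0^1S_k(\eps)d\eps\leq C2^{-24k}.$$
For $\eps\in J_i$, the first two bounds give $m(\eps,1)\leq C2^i$. By the third, $\sum_{i/8<k\leq i}S_k\leq1$ outside a subset of $J_i$ of measure at most $C2^{-3i}$, and then $m(\eps,1)\leq C2^{i/8}$. So $\psi(\eps)=\eps^{-1/2}m(\eps,1)$ satisfies
$$\int_{J_i}\psi^{3/2}\leq C\big(2^{-i/16}+2^{-3i/4}\big),$$
and $\psi\in L^{3/2}(0,1)$. Since $\|S_k\|_{L^3(0,1)}\leq C2^{-8k}$, H\"older's inequality gives, with $m'=\partial m/\partial u$,
\begin{equation}\label{small}
\int_0^1\eps^{-1/2}\int_0^1N(u)^2m'(\eps,u)du\,d\eps\leq C\sum_k2^k\int_0^1\psi S_k\,d\eps<\infty .
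\end{equation}
For $u>1$, we have $m'(\eps,u)\leq m(\eps,1)$. It follows that the function
$$w(u)=\int_0^1\eps^{-1/2}\big[N(u+\eps)m'(\eps,u)+1_{\eps<u}N(u-\eps)m'(\eps,u-\eps)\big]d\eps$$
satisfies the hypothesis of Lemma 2.

Now take $\gamma(d\eps)=\eps^{s-1/2}1_{\eps\leq1}d\eps$, with $0<s\leq1/4$, and write $V_s$ for $V_\gamma$. Decompose $\theta=\theta^0+\theta^1$, where $\theta^0$ is obtained by replacing $m$ with $1$. For almost every $\eps$, the functions $N(u+\eps)(m(\eps,u)-1)$ and $N(u)(m(\eps,u)-1)$ vanish at $u=0$, by (\ref{small}). Their derivatives are at most $N(u+\eps)m'$ and $N(u)m'$. Hence
$$0\leq\theta^1(u)\leq\int_0^uw,\qquad-\int_0^\infty\theta^1j'du\leq\int_0^\infty wj\,du .$$
The function $\theta^0$ is bounded, so $\theta$ is moderate.

We claim that $(\theta^0)'\leq C$, uniformly for small $s$. On $[1,\infty)$, $\theta^0$ is nonincreasing. For $u<1$, put $N_u(y)=u^{1/2}N(uy)$ and $\nu_u(y)=u^{3/2}\nu(uy)$. Then
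$$\theta^0(u)=\int_0^1\eps^{s-1/2}e^{-\eps}N(u+\eps)d\eps+u^{s+1/2}\int_0^1(1-y)^{s-1/2}N(uy)dy .$$
Differentiating, we obtain, for $s\leq s_0$,
\begin{multline*}
u^{1-s}(\theta^0)'(u)\leq\Big(s_0+\frac12\Big)\int_0^1(1-y)^{-1/2}N_u(y)dy\\
-\int_0^1(1-y)^{s_0-1/2}y\,\nu_u(y)dy-\frac1e\int_0^1y^{s_0-1/2}\nu_u(1+y)dy .
\end{multline*}
As $u\to0$, $N_u(y)\to y^{-1/2}$ with $N_u(y)\leq Cy^{-1/2}$, and $\nu_u(y)dy\to\frac12y^{-3/2}dy$ vaguely on $(0,\infty)$. So the upper limit of the right-hand side is at most
$$\Big(s_0+\frac12\Big)\pi-\frac12\int_0^1(1-y)^{s_0-1/2}y^{-1/2}dy-\frac1{2e}\int_0^1y^{s_0-1/2}(1+y)^{-3/2}dy .$$
This is negative for small $s_0$, since the first two terms cancel at $s_0=0$. Thus $(\theta^0)'\leq0$ on an interval $(0,u_0)$ which does not depend on $s\leq s_0$. On $[u_0,1]$, the positive term above is bounded, and the claim follows.

By Proposition 3, $\cG V_s(f)\leq\int(C+w)j\,du$. Lemma 2 therefore gives one form $K$ such that $\cG(K-V_s)\geq0$ for all $s\leq s_0$. On the other hand, if $\|f\|=1$ and $f$ is supported in $(0,\delta]$, then
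$$V_s(f)\geq e^{-2}\int_\delta^1\eps^{s-1/2}N(2\eps)d\eps\geq\frac{1-\delta^s}{Cs}.$$
Choosing $s$ and then $\delta$ small, we see that $K-V_s$ is not nonnegative. By Lemma 1, $Z\neq0$, and we conclude by Proposition 2. \qed

\medskip
{\it Remark:} This martingale has the predictable representation property \cite{AH}, and the proof of Corollary 1 shows that the CRP fails on every interval $[0,t_0]$. We have not found an explicit necessary and sufficient condition on $h$ which would contain both Theorem 1 and Theorem 3.

\begin{thebibliography}{99}

\bibitem{AB} S. Attal and A. C. R. Belton, The chaotic-representation property for a class of normal martingales, {\it Probab. Theory Related Fields} 139 (2007).

\bibitem{ADP} S. Attal, J. Deschamps and C. Pellegrini, Complex obtuse random walks and their continuous-time limits, arXiv:1312.3731.

\bibitem{A} J. Az\'ema, Sur les ferm\'es al\'eatoires, {\it S\'eminaire de Probabilit\'es XIX}, Lecture Notes in Math. 1123 (1985), 397--495.

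\bibitem{AH} J. Az\'ema and K. Hamza, La propri\'et\'e de repr\'esentation pr\'evisible dans la filtration naturelle d'un ensemble r\'eg\'en\'eratif, {\it S\'eminaire de Probabilit\'es XXIII}, Lecture Notes in Math. 1372 (1989).

\bibitem{AY} J. Az\'ema and M. Yor, \'Etude d'une martingale remarquable, {\it S\'eminaire de Probabilit\'es XXIII}, Lecture Notes in Math. 1372 (1989), 88--130.

\bibitem{BPY} M. Barlow, J. Pitman and M. Yor, On Walsh's Brownian motions, {\it S\'eminaire de Probabilit\'es XXIII}, Lecture Notes in Math. 1372 (1989).

\bibitem{B} J. Bertoin, Subordinators: examples and applications, {\it Lectures on Probability Theory and Statistics (Saint-Flour, 1997)}, Lecture Notes in Math. 1717 (1999).

\bibitem{CF1} A. M. Chebotarev and F. Fagnola, On quantum extensions of the Az\'ema martingale semi-group, {\it S\'eminaire de Probabilit\'es XXIX} (1995), 1--16.

\bibitem{CF2} A. M. Chebotarev and F. Fagnola, Sufficient conditions for conservativity of minimal quantum dynamical semigroups, {\it J. Funct. Anal.} 153 (1998).

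\bibitem{D} E. B. Davies, Quantum dynamical semigroups and the neutron diffusion equation, {\it Rep. Math. Phys.} 11 (1977).

\bibitem{DE} P. Di Tella and H.-J. Engelbert, The chaotic representation property of compensated-covariation stable families of martingales, arXiv:1509.08604.

\bibitem{E1} M. \'Emery, On the Az\'ema martingales, {\it S\'eminaire de Probabilit\'es XXIII}, Lecture Notes in Math. 1372 (1989), 66--87.

\bibitem{E2} M. \'Emery, Quelques cas de repr\'esentation chaotique, {\it S\'eminaire de Probabilit\'es XXV}, Lecture Notes in Math. 1485 (1991), 10--23. Correction in vol. XXVIII (1994), 334.

\bibitem{E3} M. \'Emery, On the chaotic representation property for martingales, {\it Probability Theory and Mathematical Statistics (St. Petersburg, 1993)}, Gordon and Breach (1996).

\bibitem{E4} M. \'Emery, A discrete approach to the chaotic representation property, {\it S\'eminaire de Probabilit\'es XXXV} (2001), 123--138.

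\bibitem{E5} M. \'Emery, Chaotic representation property of certain Az\'ema martingales, {\it Illinois J. Math.} 50 (2006).

\bibitem{En} N. Enriquez, An invariance principle for Az\'ema martingales, arXiv:math/0511402.

\bibitem{K} F. B. Knight, Characterization of the L\'evy measures of inverse local times of gap diffusion, {\it Seminar on Stochastic Processes 1981}, Birkh\"auser (1981).

\bibitem{KW} S. Kotani and S. Watanabe, Krein's spectral theory of strings and generalized diffusion processes, {\it Functional Analysis in Markov Processes}, Lecture Notes in Math. 923 (1982).

\bibitem{Ma} B. Maisonneuve, Exit systems, {\it Ann. Probab.} 3 (1975).

\bibitem{M} P.-A. Meyer, Un cours sur les int\'egrales stochastiques, {\it S\'eminaire de Probabilit\'es X}, Lecture Notes in Math. 511 (1976).

\bibitem{T} B. Tsirelson, Triple points: from non-Brownian filtrations to harmonic measures, {\it Geom. Funct. Anal.} 7 (1997).

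\bibitem{VK} A. Yu. Veretennikov and N. V. Krylov, On explicit formulas for solutions of stochastic equations, {\it Math. USSR Sbornik} 29 (1976).

\end{thebibliography}

\end{document}
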